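\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{center}
The Largest Degree of a Finite Simple Classical Group in Every Characteristic
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper finds the asymptotics of the largest degree of an irreducible
representation of a finite simple classical group of large rank, a problem left
open by Larsen, Malle, and Tiep. Over the complex numbers the degree is given by
an explicit product, with relative error $O(n^{-1/2})$ uniformly in the field
size $q$. In characteristic $\ell$ not dividing $q$, it is determined up to an
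absolute constant factor. For fixed $q$ and $\ell$ it is asymptotic to a constant
times the Steinberg degree times $(\log_q n)^{\alpha}$, where $\alpha$ is an
explicit rational number.
\end{abstract}

\section{Introduction and Background} \label{Intro}

Let $b(G)$ be the largest degree of an irreducible complex representation of a
finite group $G$. For the symmetric groups, Vershik and Kerov \cite{VK} proved
that there are positive constants $c_1,c_2$ such that, for large $n$,
\[ e^{-c_1 \sqrt{n}} \sqrt{n!} \leq b(S_n) \leq e^{-c_2 \sqrt{n}} \sqrt{n!}. \]

Now let $G$ be a group of Lie type of rank $n$ over a field $F_q$ of
characteristic $p$. The natural unit of comparison is $|G|_p$, the degree of the
Steinberg character. Seitz \cite{Sei} showed that $b(G) \leq |G|_{p'}/|T|$, where
$T$ is a smallest maximal torus, with equality if $q$ is large compared to $n$.
Small fields behave differently. Larsen, Malle, and Tiep \cite{LMT} discovered
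that $b(G)/|G|_p$ is unbounded for classical groups over a fixed field. They
proved that for each $0<\epsilon<1$ there are $A,B>0$ with
\[ A (\log_q n)^{(1-\epsilon)/\delta} < \frac{b(G)}{|G|_p} <
B (1+\log_q n)^{2.54/\delta}, \]
where $\delta=1$ for linear groups and $\delta=2$ for the other classical groups.
They pointed out that the correct asymptotics for simple classical groups over
small fields was not known. Hung, Lewis, and Schaeffer Fry \cite{HLS} later
studied which characters can have the largest degree over $F_2$. Pak, Panova, and
Yeliussizov \cite{PPY} used the bounds above to estimate Kronecker
multiplicities.

One can also ask for $b_{\ell}(G)$, the largest degree of an irreducible
representation over an algebraically closed field of characteristic $\ell$. For
$\ell=p$ it is well known to be $|G|_p$. For other primes, \cite{LMT} gives
$c|G|_p \leq b_{\ell}(G) \leq b(G)$ with an absolute constant $c>0$. This leaves
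open even whether $b_{\ell}(G)/|G|_p$ is unbounded for fixed $q$ and $\ell$.

We determine the asymptotics in both settings, for all simple classical groups.
For example, if $q$ is fixed and $\gamma$ is Euler's constant, then
\[ b(PSL(n,q)) \sim e^{\gamma} \prod_{i=1}^{\infty} \Big(1-\frac{1}{q^i}\Big)
\cdot q^{n(n-1)/2} \log_q n. \]
For the other families $\log_q n$ is replaced by its square root, again with an
explicit constant (Theorem \ref{closed}). Theorem \ref{uniform} gives a more
precise formula which holds uniformly in $q$. In characteristic $\ell$ the
exponent drops. For instance,
\[ b_3(SL(n,2)) \sim C \cdot 2^{n(n-1)/2} (\log_2 n)^{5/8} \]
for some $C>0$. The general statements are Theorems \ref{modorder} and
\ref{modasym}. For $\ell>0$ the exponent is computed and the leading constant is
shown to exist, but we do not have a closed form for that constant.

The method is to write a normalized degree as a product of local factors indexed
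by irreducible polynomials. This is how Kung \cite{Kung}, Stong \cite{Sto}, and
Fulman \cite{Ful} treat conjugacy class sizes in their cycle indices. A largest
character spends its rank on as many polynomials of low degree as possible, an
idea which also underlies the estimates in \cite{LMT} and the centralizer bounds
of Fulman and Guralnick \cite{FG}. To get matching upper and lower bounds we
maximize each local factor separately, including the one at the eigenvalues
$\pm 1$. We then show that any choice of local factors which leaves a little rank
unused can be realized, with almost no loss, by a representation of the simple
group.

Section \ref{TOOLS} fixes notation and states the results quoted from
Deligne--Lusztig theory. Section \ref{FACTOR} sets up the factorization and
evaluates the local factors. Section \ref{SIMPLE} constructs representations of
the simple group. Sections \ref{COMPLEX} and \ref{MODULAR} apply this to complex
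and modular representations. Section \ref{FUTURE} lists some remaining questions.

\section{Character Degrees: Notation and Tools} \label{TOOLS}

We consider five families of simple groups $S$. Each comes with a classical group
$H$ and its dual $H^*$.
\[ \begin{array}{l|l|l|l}
\mbox{family} & S & H & H^* \\ \hline
\mbox{linear} & PSL(n,q) & GL(n,q) & GL(n,q) \\
\mbox{unitary} & PSU(n,q) & GU(n,q) & GU(n,q) \\
\mbox{symplectic} & PSp(2n,q) & Sp(2n,q) & SO(2n+1,q) \\
\mbox{odd orthogonal, $q$ odd} & \Omega(2n+1,q) & SO(2n+1,q) & Sp(2n,q) \\
\mbox{even orthogonal} & P\Omega^{\pm}(2n,q) & SO^{\pm}(2n,q) & SO^{\pm}(2n,q)
\end{array} \]
Here $SO$ always denotes the rational points of the connected algebraic group.
Assume throughout that $n \geq 120$. Let $H'$ be the derived group of $H$ and $Z$
the center of $H'$. Then $S=H'/Z$, the group $Z$ consists of at most $q+1$
scalars, $H/H'$ is cyclic, and $|S|_p=|H|_p$.

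The symbol $\ell$ denotes either $0$ or a prime different from $p$. Write
$N_{\ell}$ for the $\ell$-part of an integer $N$, and $\IBr$ for the set of
irreducible Brauer characters in characteristic $\ell$. If $\ell=0$, then
$N_{\ell}=1$, every element is an $\ell'$-element, only the identity is an
$\ell$-element, and $\IBr$ is the set of ordinary irreducible characters. Implied
constants are absolute unless otherwise stated. For real $Q$ with $|Q|>1$ put
\[ \eta(Q) = \prod_{i=1}^{\infty} (1-Q^{-i}). \]
For $Q \geq 2$, Euler's pentagonal number theorem gives $\eta(Q) \geq
1-Q^{-1}-Q^{-2}$. Hence $-\log \eta(Q) = Q^{-1}+O(Q^{-2})$.

Let $X$ be the group of $F_q$-points of a connected reductive group ${\bf X}$.
Its rank $r$ will mean the dimension of a maximal torus. Thus $H$ has rank $n$,
and $GL(k,q^w)$ and $GU(k,q^w)$ have rank $kw$. For an ordinary or Brauer
character $\chi$ of $X$ define
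\[ f(\chi) = \frac{q^r \chi(1)}{|X|_{p'}}, \qquad
\rho(X) = \frac{q^{\dim {\bf X}}}{|X|}. \]
Both are multiplicative on direct products, and
\begin{equation} \label{normal}
\chi(1) = \frac{f(\chi)}{\rho(X)} |X|_p.
\end{equation}
In particular $f=\rho(X)$ for the Steinberg character. The order formulas give
the following values of $1/\rho$:
\begin{equation} \label{orders}
\begin{array}{l|l}
GL(k,Q) & \prod_{i=1}^k (1-Q^{-i}) \\[2pt]
GU(k,Q) & \prod_{i=1}^k (1-(-Q)^{-i}) \\[2pt]
Sp(2k,q), \ SO(2k+1,q) & \prod_{i=1}^k (1-q^{-2i}) \\[2pt]
SO^{\pm}(2k,q) & (1 \mp q^{-k}) \prod_{i=1}^{k-1} (1-q^{-2i})
\end{array}
\end{equation}

The following published results will be used.

\begin{enumerate}

\item[(A)] The ordinary irreducible characters of $X$ are partitioned into
Lusztig series $\cE(X,s)$, indexed by the semisimple classes of the dual group
$X^*$. A central element $\zeta$ of $X^*$ gives a linear character $\hat{\zeta}$
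with $\hat{\zeta} \cE(X,s)=\cE(X,\zeta s)$ \cite[13.30]{DM}. For $X=H$ these are
exactly the characters of $H/H'$. If $s$ is an $\ell'$-element, then the union of
the $\cE(X,st)$, over $\ell$-elements $t$ commuting with $s$, is a union of
$\ell$-blocks (Brou\'e and Michel \cite{BM}). Write $\IBr(X,s)$ for the
irreducible Brauer characters in these blocks. For $\ell=0$ this means
$\cE(X,s)$.

\item[(B)] Let $s$ be a semisimple $\ell'$-element whose centralizer in the dual
algebraic group lies in a Frobenius-stable Levi subgroup, with group of rational
points $L^*$. Let $L \leq X$ be dual to $L^*$. Then Lusztig induction gives, up
to sign, a bijection $\IBr(L,s) \rightarrow \IBr(X,s)$. For $\ell=0$ this is due
to Lusztig \cite[13.25]{DM}. For $\ell>0$ it comes from the Morita equivalence of
Bonnaf\'e and Rouquier \cite{BR}; see also \cite[Section 1.1]{BDR}. The bijection
multiplies degrees by $|X:L|_{p'}$, so it preserves $f$. It also preserves the
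character by which the center of $X$ acts.

\item[(C)] Let $C$ be the centralizer of $s$ in $X^*$, and $C^{\circ}$ the group
of rational points of the connected centralizer. The index $|C:C^{\circ}|$ is
prime to $p$. Each $\chi \in \cE(X,s)$ has degree $|X^*:C|_{p'} \psi(1)$ for some
irreducible character $\psi$ of $C$ lying over a unipotent character $\psi_0$ of
$C^{\circ}$ (Lusztig \cite{Lus}; see \cite[13.23, 13.24]{DM}). Equivalently,
\begin{equation} \label{jordan}
f(\chi) = \frac{\psi(1)}{|C:C^{\circ}| \, \psi_0(1)} f(\psi_0).
\end{equation}

\item[(D)] No unipotent character has larger degree than the Steinberg character
(Larsen, Malle, and Tiep \cite{LMT}). They state this for simple algebraic
groups. The reductive case follows because unipotent degrees multiply over the
simple factors. Thus $f(\psi_0) \leq \rho(C^{\circ})$ in (C).

\end{enumerate}

Lemma \ref{reduce} lets us bound Brauer characters by ordinary ones. The argument
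is a standard one (compare Geck and Hiss \cite{GH}). It is included because we
need it for all $\ell$, including $\ell=2$.

\begin{lemma} \label{reduce} Let $s \in X^*$ be a semisimple $\ell'$-element and
$\chi \in \IBr(X,s)$. Then $\chi$ is a constituent of the reduction of some
member of $\cE(X,s)$. In particular $f(\chi) \leq \rho(C^{\circ})$.
\end{lemma}

\begin{proof}
For the first claim assume $\ell>0$. The regular character is a linear
combination of Deligne--Lusztig characters $R_T(\theta)$ \cite[12.14]{DM}. So
$\chi$ has non-zero coefficient in the reduction of some $R_T(\theta)$. By the
character formula \cite[12.2]{DM}, this reduction does not change when $\theta$
is replaced by its $\ell'$-part. Hence $\chi$ is a constituent of the reduction
of a member of $\cE(X,s')$ for some $\ell'$-element $s'$. The two characters lie
in one block, so $s'$ is conjugate to $s$ by (A). The second claim follows from
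(\ref{jordan}) and (D), since $\psi(1) \leq |C:C^{\circ}| \psi_0(1)$.
\end{proof}

\section{A Factorization over Polynomials} \label{FACTOR}

Let $\phi$ range over the monic irreducible polynomials other than $z$, with
coefficients in $F_{q^2}$ for the unitary family and in $F_q$ otherwise. Let
$\phi^*$ be the monic polynomial obtained by replacing each root $x$ by $x^{-q}$
in the unitary family, and by $x^{-1}$ in the symplectic and orthogonal families.
Define a set $\cP$ of polynomials $v$, their weights $w(v)$, and numbers $a_w$ as
follows.
\[ \begin{array}{l|l|l|l}
\mbox{family} & v \in \cP & w(v) & a_w \\ \hline
\mbox{linear} & \phi & \deg \phi & 1 \\
\mbox{unitary} & \phi \phi^*, \ \phi \neq \phi^* & 2 \deg \phi &
 1 \mbox{ if $w$ is even, } 0 \mbox{ if not} \\
\mbox{symplectic, orthogonal} & \phi \phi^*, \ \phi \neq \phi^* & \deg \phi & 1/2
\end{array} \]
Let $\cP_{\ell}$ consist of those $v \in \cP$ whose roots are $\ell'$-elements,
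and let $I_{w,\ell}$ be the number of them with weight $w$.

\begin{lemma} \label{count} We have $w I_{w,\ell} \leq q^w$ and
\[ w I_{w,\ell} = a_w \frac{q^w-1}{(q^w-1)_{\ell}} + O(q^{w/2}). \]
\end{lemma}

\begin{proof}
Assume $a_w \neq 0$. Each $v \in \cP_{\ell}$ of weight $w$ has $w/a_w$ roots, all
of which are $\ell'$-elements of $F_{q^w}^*$. Conversely, an $\ell'$-element $x$
of $F_{q^w}^*$ is such a root, with two kinds of exceptions. First, $x$ may lie
in $F_{q^d}$ for a proper divisor $d$ of $w$. Second, outside the linear family,
$x$ may have degree $w$ over $F_q$ and minimal polynomial $\phi=\phi^*$. Then
$x^{-1}=x^{q^j}$ for some $0 \leq j<w$, so $w$ divides $2j$. Thus $x=\pm 1$, or
$w$ is even and $x^{q^{w/2}+1}=1$. There are $O(q^{w/2})$ exceptions of either
kind.
\end{proof}

Recall the structure of a semisimple element $s \in H^*$ acting on the natural
module $V$ (Wall \cite{Wal}). Let $V_0$ be the kernel of $s^2-1$ in the
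symplectic and orthogonal families, and put $V_0=0$ otherwise. Let $H_0^*$ be the
connected classical group of $V_0$. The primary decomposition of $V$ gives a Levi
subgroup
\begin{equation} \label{levi}
L^* = H_0^* \times \prod_{v \in \cP} GL(k_v,q^{w(v)}) \times U,
\end{equation}
where $k_v$ is the multiplicity of $v$ in the characteristic polynomial. The
group $U$ is a product of general unitary groups, one for each factor
$\phi=\phi^*$ not accounted for by $V_0$; it is trivial in the linear family. The
component $s_0$ of $s$ in $H_0^*$ satisfies $s_0^2=1$, and the other components
are central.

The centralizer of $s$ in the algebraic group preserves each eigenspace, so it
lies in this Levi subgroup. (In the orthogonal case, the factors away from $V_0$
are connected. So an element of the connected orthogonal group of $V$ which
centralizes $s$ restricts to an element of the connected orthogonal group of
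$V_0$.) Thus (B) applies. The dual group $L$ is the product (\ref{levi}) with
$H_0^*$ replaced by its dual $H_0$.

This leads to the following definition. A {\it core} consists of:

\begin{enumerate}
\item a group $H_0$ in the same family as $H$, of any rank $\geq 0$ and either
sign, a semisimple $\ell'$-element $s_0 \in H_0^*$ with $s_0^2=1$, and a
character $\chi_0 \in \IBr(H_0,s_0)$, where $H_0$ must have rank $0$ in the
linear and unitary families;
\item a finite set $Y \subset \cP_{\ell}$ and, for each $v \in Y$, an integer
$k_v \geq 1$ and a character $\chi_v \in \IBr(GL(k_v,q^{w(v)}),1)$.
\end{enumerate}
Its {\it rank} is the rank of $H_0$ plus $\sum_{v \in Y} k_v w(v)$. Its {\it
value} is $f(\chi_0) \prod_{v \in Y} f(\chi_v)$. In view of (\ref{normal}), the
quantity to be estimated is
\[ f_{\ell}(S) = \frac{\rho(H) \, b_{\ell}(S)}{|S|_p}. \]

\begin{theorem} \label{upper} For each $\chi \in \IBr(H)$ there is a core of rank
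at most $n$ and value at least $f(\chi)$. Hence there is a core of rank at most
$n$ and value at least $f_{\ell}(S)$.
\end{theorem}

\begin{proof}
Let $\chi \in \IBr(H,s)$. By (B), $f(\chi)$ is a product of one term for each
factor of $L$. On a factor $GL(k_v,q^{w(v)})$ the component of $s$ is a central
$\ell'$-element. So $v \in \cP_{\ell}$, and by (A) the character on this factor
is a linear character times a member of $\IBr(GL(k_v,q^{w(v)}),1)$. By Lemma
\ref{reduce}, a factor $GU(k,Q)$ contributes at most $\rho(GU(k,Q))$. This is at
most $1$, as one sees by grouping consecutive terms in (\ref{orders}). Discarding
the unitary factors gives the core. Finally, $b_{\ell}(S) \leq b_{\ell}(H') \leq
b_{\ell}(H)$.
\end{proof}

Next we maximize the local factors. Let $\kappa_{\ell}(Q)$ be the supremum of $f$
on the sets $\IBr(GL(k,Q),1)$ for $k \geq 1$. Let $E_{\ell}$ be the supremum of
$f(\chi_0)$ over all choices in part 1 of the definition of a core. Lemma
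\ref{reduce} shows that $1 \leq E_{\ell} \leq E_0$.

\begin{center}
{\bf The General Linear Factors}
\end{center}

\begin{lemma} \label{kappa} $(1-Q^{-1})^{-1} \leq \kappa_{\ell}(Q) \leq
\kappa_0(Q) = \eta(Q)^{-1}$.
\end{lemma}

\begin{proof}
The trivial character of $GL(1,Q)$ gives the lower bound. Lemma \ref{reduce} and
(\ref{orders}) give $\kappa_{\ell}(Q) \leq \eta(Q)^{-1}$. For $\ell=0$ the
Steinberg characters approach this bound as $k \rightarrow \infty$.
\end{proof}

As a check on the normalization, take $H=GL(4,2)$ and $\ell=0$. Give $z-1$
multiplicity $2$ and $z^2+z+1$ multiplicity $1$, and use Steinberg characters.
Then $f=\frac{8}{3} \cdot \frac{4}{3}$, and (\ref{normal}) gives the degree
$\frac{32}{9} \cdot \frac{315}{1024} \cdot 64=70$. This is indeed the largest
degree of $GL(4,2) \cong A_8$.

\begin{center}
{\bf The Symplectic and Orthogonal Factors}
\end{center}

The factor at the eigenvalues $\pm 1$ needs more care, because the centralizer of
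$s_0$ may be disconnected.

\begin{lemma} \label{evenorth} Let $X=SO^{\pm}(2r,q)$ with $r \geq 1$. Then
$\rho(X) \leq q/(q-1)$. If $q$ is odd and $\psi$ is a unipotent character of $X$
which is not invariant under $O^{\pm}(2r,q)$, then $f(\psi)<1$.
\end{lemma}

\begin{proof}
The first claim is clear for $r=1$. For $r \geq 2$ put $x=q^{-2}$. Then
(\ref{orders}) gives
\[ 1/\rho(X) \geq (1-x) \eta(q^2) \geq (1-x)(1-x-x^2) \geq 1-2x \geq 1-1/q. \]

A unipotent character fails to be invariant only if the sign is $+$, the rank
$r=2k$ is even, and its symbol is degenerate. See \cite[Theorem 2.5]{Mal}; the
cases $r \leq 2$ are immediate. Both rows of the symbol then encode the same
partition $\lambda$ of $k$. Let $\psi_{\lambda}$ be the corresponding unipotent
character of $GL(k,q^2)$. For two equal rows, the degree formula in
\cite[Section 13.8]{Car} becomes
\[ \frac{\psi(1)}{|X|_{p'}} = q^k \left(
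\frac{\psi_{\lambda}(1)}{|GL(k,q^2)|_{p'}} \right)^2. \]
Thus $f(\psi)=q^{-k} f(\psi_{\lambda})^2 \leq \frac{1}{3} \eta(9)^{-2} \leq
\frac{1}{3} (\frac{81}{71})^2 < 1$.
\end{proof}

\begin{theorem} \label{Efactor} In the symplectic, odd orthogonal, and even
orthogonal families, $E_0$ is equal to
\[ \frac{1}{\eta(q^2)}, \qquad \frac{1}{\eta(q^2)^2}, \qquad \frac{q}{q-1} \]
respectively. In each case $E_0 \leq 2$, and for every $k \geq 1$ there is a
choice of $\chi_0$, with $H_0$ of rank at most $2k$, such that
$f(\chi_0)=E_0(1+O(q^{-2k}))$.
\end{theorem}

\begin{proof}
Use the notation of (C) for $\chi_0 \in \cE(H_0,s_0)$. Suppose that
$|C:C^{\circ}|=2$. Then Clifford theory and (\ref{jordan}) show that
$f(\chi_0)=f(\psi_0)/2$ if $\psi_0$ is $C$-invariant, and $f(\chi_0)=f(\psi_0)$
if it is not. Note also that $s_0=1$ if $q$ is even.

Let $H_0$ be symplectic. If $s_0=1$, then $f(\chi_0) \leq \rho(H_0) \leq
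\eta(q^2)^{-1}$. The Steinberg character of $Sp(2k,q)$ attains this bound up to
the stated error. If $s_0 \neq 1$, then $C^{\circ}=SO(2r'+1,q) \times
SO^{\pm}(2r,q)$ with $r \geq 1$, and $|C:C^{\circ}|=2$. The non-trivial coset
contains an element which is $-1$ on the first space and a reflection on the
second. By Lemma \ref{evenorth},
\[ f(\chi_0) \leq \rho(SO(2r'+1,q)) \cdot \max \Big( \frac{q}{2(q-1)},1 \Big)
\leq \eta(q^2)^{-1}. \]

Let $H_0$ be odd orthogonal. Then $C=C^{\circ}=Sp(2r,q) \times Sp(2r',q)$, so
$f(\chi_0) \leq \eta(q^2)^{-2}$. Take $r=r'=k$. Since the centralizer is
connected, every unipotent character of $C$ occurs in (C) \cite[13.23]{DM}. The
Steinberg character attains the bound up to the stated error.

Let $H_0$ be even orthogonal. If $s_0$ is central, then $f(\chi_0) \leq
\rho(H_0) \leq q/(q-1)$, with equality for the trivial character of $SO^+(2,q)$.
Otherwise $C^{\circ}$ is a product of two even special orthogonal groups and has
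index $2$ in $C$. The non-trivial coset contains an element which is a reflection
on each space. If $\psi_0$ is invariant, then $f(\chi_0) \leq \frac{1}{2}
(q/(q-1))^2 \leq q/(q-1)$. If not, Lemma \ref{evenorth} shows that one of its two
components has $f<1$ and the other has $f \leq q/(q-1)$.
\end{proof}

\section{Passing to the Simple Group} \label{SIMPLE}

This section proves a converse to Theorem \ref{upper}. The rank left over by a
core is filled with two large cyclic tori. They hardly change $f$. Their
characters give enough freedom to make $Z$ act trivially and to keep the
restriction to $H'$ irreducible. Two tori are used because the order of a single
one could be almost entirely a power of $\ell$.

Let $\mu=F_{q^2}^*$. The center of $H^*$ consists of scalars in $\mu$. Define the
{\it level} of $x \in \bar{F}_q^*$ to be the least $j \geq 1$ such that
$x^{q^j-1} \in \mu$ or $x^{q^j+1} \in \mu$. The level does not change if $x$ is
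replaced by $\zeta x^{\pm q^i}$ with $\zeta \in \mu$.

\begin{lemma} \label{level} Let $d \geq 30$ and $\epsilon=\pm 1$, and let
$\Gamma$ be the subgroup of order $q^d-\epsilon$ in $\bar{F}_q^*$.
\begin{enumerate}
\item Fewer than $q^{d-6}$ elements of $\Gamma$ have level different from $d$.
\item If $\sigma \in \Gamma$ has level $d$, then the $2d$ elements
$\sigma^{\pm q^j}$ with $0 \leq j<d$ lie in distinct cosets of $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\Gamma$ has level at most $d$. Let $1 \leq j<d$ and
$g=\gcd(j,d) \leq d/2$. Modulo $\gcd(q^j \pm 1,q^d-\epsilon)$ both $q^j$ and
$q^d$ are $\pm 1$, and hence so is $q^g$. This greatest common divisor is
therefore at most $q^{d/2}+1$. So the number of elements of level less than $d$
is at most
\[ 2(d-1)(q^2-1)(q^{d/2}+1) < 4d q^{d/2+2} \leq q^{d-6}. \]

For the second part, a coincidence of cosets with $j \neq j'$ would make the
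level at most $|j-j'|$. A coincidence with $j=j'$ and opposite signs would give
$\sigma^2 \in \mu$. Then $\sigma^{q^2-1}=\pm 1$, so $\sigma^{q-1} \in \mu$ and
the level would be $1$.
\end{proof}

\begin{lemma} \label{restrict} Let $s \in H^*$ be a semisimple $\ell'$-element
with an eigenvalue of multiplicity one. Suppose that $s$ is not conjugate to
$\zeta s$ for any central $\zeta \neq 1$. Then every $\chi \in \IBr(H,s)$ is
irreducible on $H'$.
\end{lemma}

\begin{proof}
Let $t$ be an $\ell$-element commuting with $s$, and suppose that
$g(st)g^{-1}=\zeta st$ with $g \in H^*$ and $\zeta$ central. Comparing
$\ell'$-parts shows that $\zeta$ is an $\ell$-element and that $g$ commutes with
$s$. So $gtg^{-1}=\zeta t$. Both $g$ and $t$ preserve a one dimensional
eigenspace of $s$ over $\bar{F}_q$, which forces $\zeta=1$. By (A), no ordinary
irreducible character in the blocks attached to $s$ is fixed under multiplication
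by a non-trivial character of $H/H'$. All of these characters are therefore
irreducible on $H'$. This proves the lemma for $\ell=0$.

For $\ell>0$, let $\xi$ be an irreducible constituent of the restriction of
$\chi$ to $H'$. Each ordinary irreducible character in the block of $\xi$ lies
under a character in the block of $\chi$ \cite[Theorem 9.4]{Nav}. By the first
paragraph it is $H$-invariant. Since $\xi$ is an integer combination of the
reductions of these characters, $\xi$ is $H$-invariant too. As $H/H'$ is cyclic,
$\xi$ extends to $H$, and every irreducible Brauer character over $\xi$ is an
extension \cite[Theorem 8.12, Corollary 8.20]{Nav}.
\end{proof}

\begin{theorem} \label{lower} Consider a core of rank $n-m$ in which all weights
are at most $W$, where $W \geq 1$. If $m \geq 2W+70$, then $f_{\ell}(S)$ is at
least $1-2^{5-m/2}$ times the value of the core.
\end{theorem}

\begin{proof}
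First we choose the tori. Consider the three ways of writing $m=m_1+m_2$ with
$\lfloor m/2 \rfloor-3 \leq m_1 \leq \lfloor m/2 \rfloor-1$. In each,
$\max(W,30)<m_1<m_2$. If $0<|d-d'| \leq 2$, then $\gcd(q^{2d}-1,q^{2d'}-1) \leq
q^4-1$. So for each $i$, at most one of the three choices has
$(q^{2m_i}-1)_{\ell}>q^4-1$. Fix a choice for which this happens for neither $i$.

Put $\epsilon_i=(-1)^{m_i}$ in the unitary family and $\epsilon_i=1$ otherwise,
with one exception. In the even orthogonal family, let $\epsilon_1$ be the
product of the signs of $H$ and $H_0$, where rank $0$ has sign $+$. Consider the
classical group of the same kind as $H^*$ and of rank $m_i$, taken to be
$SO^{\epsilon_i}(2m_i,q)$ if $H^*$ is orthogonal. It has a cyclic maximal torus
$T_i^*$ of order $q^{m_i}-\epsilon_i$. Identify $T_i^*$ with a subgroup of
$\bar{F}_q^*$. An element $\sigma$ then acts with eigenvalues $\sigma^{q^j}$ in
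the linear case, $\sigma^{(-q)^j}$ in the unitary case, and $\sigma^{\pm q^j}$
otherwise, where $0 \leq j<m_i$. Taking direct sums gives a Levi subgroup
\[ L^* = H_0^* \times \prod_{v \in Y} GL(k_v,q^{w(v)}) \times T_1^* \times T_2^* \]
of $H^*$. Its dual $L \leq H$ has corresponding factors $T_1,T_2$, and duality
identifies $T_i^*$ with the character group of $T_i$. By the choice of $m_i$, the
group $T_i^*$ has at least $(q^{m_i}-1)/(q^4-1) \geq q^{m_i-4}$ elements which
are $\ell'$-elements.

Next we choose a character of $L$. For $v \in Y$, let $s_v$ be the central
element of $GL(k_v,q^{w(v)})$ given by a root of $v$. By Lemma \ref{level} there
is an $\ell'$-element $\sigma_2 \in T_2^*$ of level $m_2$. For an $\ell'$-element
$\sigma_1 \in T_1^*$ put
\[ s=(s_0,(s_v)_{v \in Y},\sigma_1,\sigma_2), \qquad
\chi_L = \chi_0 \otimes \bigotimes_{v \in Y} \hat{s}_v \chi_v \otimes
\hat{\sigma}_1 \otimes \hat{\sigma}_2 \in \IBr(L,s). \]
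The group $Z$ consists of scalars, so it projects injectively into $T_1$. It acts
trivially in $\chi_L$ exactly when $\hat{\sigma}_1$ restricts to one prescribed
character of $Z$, whose order is an $\ell'$-number. The number of $\ell'$-elements
$\sigma_1$ with this property is at least $q^{m_1-4}/(q+1) \geq q^{m_1-6}$. By
Lemma \ref{level} one of them has level $m_1$. Fix it.

The eigenvalues of $s$ coming from the core have level at most $W$. Those coming
from $T_i^*$ have level $m_i$, and they are distinct by Lemma \ref{level}. So
$L^*$ is the Levi subgroup (\ref{levi}) attached to $s$, and $\sigma_1$ is an
eigenvalue of multiplicity one. If $s$ is conjugate to $\zeta s$ with $\zeta$
central, then $\zeta \sigma_1$ is an eigenvalue of $s$ of level $m_1$. The second
part of Lemma \ref{level} then gives $\zeta=1$.

Let $\chi \in \IBr(H,s)$ correspond to $\chi_L$ under (B). It is trivial on $Z$,
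and it is irreducible on $H'$ by Lemma \ref{restrict}. So it gives an irreducible
representation of $S$. Finally, $f(\chi)$ is the value of the core times
\[ \prod_{i=1}^2 \frac{q^{m_i}}{q^{m_i}-\epsilon_i} \geq 1-2q^{-m_1} \geq
1-2^{5-m/2}. \]
\end{proof}

\section{Application: The Largest Complex Representation} \label{COMPLEX}

In this section $\ell=0$. List the members of $\cP$ as $v_1,v_2,\ldots$, so that
their weights satisfy $w_1 \leq w_2 \leq \cdots$. For $x \geq 1$ let $J(x)$ be
the largest $J \geq 0$ with $w_1+\cdots+w_J \leq x$, and put
\[ M(x) = \prod_{j=1}^{J(x)} \frac{1}{\eta(q^{w_j})}. \]

\begin{lemma} \label{cutoff} If $j>J(x)$, then $q^{w_j}>x/2$. If $j \leq J(x)$,
then $w_j \leq \log_q x+O(1)$.
\end{lemma}

\begin{proof}
If $j>J(x)$, then Lemma \ref{count} gives $x<\sum_{w \leq w_j} wI_{w,0} \leq
2q^{w_j}$. The same lemma gives an absolute constant $w_*$ such that $wI_{w,0}
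\geq q^w/4$ for all even $w \geq w_*$. Take the least such $w$ with $q^w>4x$. The
polynomials of weight $w$ alone have total weight greater than $x$, so $w_j \leq
w$ for $j \leq J(x)$.
\end{proof}

\begin{theorem} \label{uniform} Uniformly in $q$,
\[ b(S) = \big( 1+O(n^{-1/2}) \big) K(q) \, M(n) \, |S|_p, \]
where $K(q)$ is given by:
\[ \begin{array}{c|c|c|c|c}
PSL(n,q) & PSU(n,q) & PSp(2n,q) & \Omega(2n+1,q) & P\Omega^{\pm}(2n,q) \\ \hline
\eta(q) & \eta(-q) & 1 & 1/\eta(q^2) & q \, \eta(q^2)/(q-1)
\end{array} \]
\end{theorem}

\begin{proof}
By (\ref{orders}) and Theorem \ref{Efactor}, $E_0/\rho(H)=K(q)(1+O(q^{-n}))$.
(Recall that $E_0=1$ in the linear and unitary families.) It therefore suffices
to prove that $f_0(S)=E_0M(n)(1+O(n^{-1/2}))$.

For the upper bound put $g(w)=-\log \eta(q^w)$, $J=J(n)$, and
$\tau=g(w_{J+1})/w_{J+1}$. Since $g(w)/w$ is decreasing, $g(w_j)-\tau w_j$ is
non-negative for $j \leq J$ and non-positive for $j>J$. So any set $Y \subset
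\cP$ of total weight at most $n$ satisfies
\[ \sum_{v \in Y} g(w(v)) \leq \tau n + \sum_{j=1}^J (g(w_j)-\tau w_j) \leq
\log M(n) + g(w_{J+1}). \]
By Lemma \ref{cutoff}, $g(w_{J+1})=O(1/n)$. Theorem \ref{upper} and Lemma
\ref{kappa} now give $f_0(S) \leq E_0M(n)(1+O(1/n))$.

For the lower bound we may assume that $n$ exceeds any given absolute constant.
Let $D=\lfloor \log_q n \rfloor$. For $v \in \cP$ put $k_v=\max(1,\lfloor D/w(v)
\rfloor)$, and let $\chi_v$ be the Steinberg character of $GL(k_v,q^{w(v)})$.
The extra rank used by these multiplicities is
\[ \sum_{v \in \cP} (k_v-1)w(v) \leq D \sum_{w \leq D/2} \frac{q^w}{w} =
O(\sqrt{n}). \]
Also $g(w(v))-\log f(\chi_v)=O(q^{-w(v)(k_v+1)})$, and $w(v)(k_v+1) \geq D+1$.
The total loss is therefore at most a constant times
\[ \sum_{w \leq D/2} \frac{q^w}{n} + \sum_{w>D/2} q^w q^{-2w} = O(n^{-1/2}). \]
By Theorem \ref{Efactor}, choose $H_0$ of rank $O(\log n)$ and $\chi_0$ with
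$f(\chi_0)=E_0(1+O(1/n))$. Put $n'=n-A\sqrt{n}$ and $Y=\{v_j: j \leq J(n')\}$. If
the absolute constant $A$ is large enough, the resulting core has rank at most
$n-\sqrt{n}$. Its weights are $O(\log n)$ by Lemma \ref{cutoff}. So Theorem
\ref{lower} gives
\[ f_0(S) \geq E_0 M(n') (1-O(n^{-1/2})). \]
There are at most $A\sqrt{n}+1$ indices $j$ with $J(n')<j \leq J(n)$, and each
has $g(w_j)=O(1/n)$ by Lemma \ref{cutoff}. Hence $M(n')=M(n)(1+O(n^{-1/2}))$.
\end{proof}

To evaluate $M(n)$ we need an analog of Mertens' theorem. Lemma \ref{mertens} is
a truncated form of the identity $\prod_{\phi} \prod_{i \geq 1} (1-(u/q^i)^{\deg
\phi})=1-u$, which can be found in \cite[Section 3]{Ful}.

\begin{lemma} \label{mertens} For $D \geq 1$, with the product taken over monic
irreducible $\phi \neq z$ over $F_q$,
\[ \prod_{\deg \phi \leq D} \frac{1}{\eta(q^{\deg \phi})} =
e^{\gamma} D \, \big(1+O(1/D)\big). \]
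\end{lemma}

\begin{proof}
Let $I_d$ be the number of $\phi$ of degree $d$. Since $-\log \eta(Q)=\sum_{j
\geq 1} 1/(j(Q^j-1))$, the logarithm of the product is
\[ \sum_{t=1}^{\infty} \frac{1}{t(q^t-1)} \sum_{d|t, \ d \leq D} d I_d. \]
The inner sum equals $q^t-1$ for $t \leq D$ and is $O(q^{t/2})$ for $t>D$. So the
logarithm is $\sum_{t \leq D} 1/t+O(q^{-D/2})$.
\end{proof}

Outside the linear family, the polynomials with $\phi=\phi^*$ must be removed
from this product. Define
\[ A_U(q) = \prod_{\phi=\phi^*} \eta(q^{2 \deg \phi}), \qquad
A_O(q) = \prod_{\phi=\phi^*} \eta(q^{\deg \phi}). \]
The first product is over $F_{q^2}$ with the unitary involution. The second is
over $F_q$ and includes the polynomials $z \pm 1$, counted once if $q$ is even.
By the proof of Lemma \ref{count}, each product has $O(q^{w/2})$ factors equal to
$\eta(q^w)$. So both converge to positive numbers, and the factors with $w>D$
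contribute $1+O(q^{-D/2})$.

\begin{theorem} \label{closed} Suppose that $n \geq q$. Up to a factor
$1+O(1/\log_q n)$, the ratio $b(S)/|S|_p$ is equal to:
\[ \begin{array}{l|l}
PSL(n,q) & \eta(q) \, e^{\gamma} \log_q n \\[4pt]
PSU(n,q) & \eta(-q) \sqrt{\frac{1}{2} e^{\gamma} A_U(q) \log_q n} \\[6pt]
PSp(2n,q) & \sqrt{e^{\gamma} A_O(q) \log_q n} \\[6pt]
\Omega(2n+1,q), \ q \mbox{ odd} & \eta(q^2)^{-1} \sqrt{e^{\gamma} A_O(q) \log_q n} \\[6pt]
P\Omega^{\pm}(2n,q) & \frac{q}{q-1} \, \eta(q^2) \sqrt{e^{\gamma} A_O(q) \log_q n}
\end{array} \]
\end{theorem}

\begin{proof}
Let $D=\lfloor \log_q n \rfloor$, and let $\Pi$ be the product of
$\eta(q^{w(v)})^{-1}$ over all $v \in \cP$ of weight at most $D$. By Lemma
\ref{cutoff}, $M(n)$ and $\Pi$ differ only in factors of weight between $D$ and
$D+O(1)$. The factors of a given weight $w$ contribute $O(1/w)$ to the logarithm.
So $M(n)=\Pi \cdot (1+O(1/D))$.

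In the linear family, $\Pi$ is the product in Lemma \ref{mertens}. In the other
families each $v$ accounts for two irreducible polynomials, so $\Pi^2$ is a
product over all $\phi \neq \phi^*$ of bounded degree. For the symplectic and
orthogonal families, Lemma \ref{mertens} gives $\Pi^2=e^{\gamma} D A_O(q)
(1+O(1/D))$. For the unitary family, apply the lemma with $q^2$ and $\lfloor D/2
\rfloor$ to get $\Pi^2=\frac{1}{2} e^{\gamma} D A_U(q)(1+O(1/D))$; the case $D=1$
is trivial. Now use Theorem \ref{uniform}.
\end{proof}

For example, $b(SL(n,2)) \sim (0.5143\ldots) \, 2^{n(n-1)/2} \log_2 n$. For odd
$q$, the groups $\Omega(2n+1,q)$ and $PSp(2n,q)$ have the same order and the same
set $\cP$. Theorem \ref{uniform} shows that their largest degrees nevertheless
differ for large $n$.

\begin{cor} For fixed odd $q$,
\[ \lim_{n \rightarrow \infty} \frac{b(\Omega(2n+1,q))}{b(PSp(2n,q))} =
\prod_{i=1}^{\infty} \frac{1}{1-q^{-2i}}. \]
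\end{cor}

\section{Application: The Largest Modular Representation} \label{MODULAR}

Now let $\ell \neq p$ be a prime. The degrees of the unipotent Brauer characters
of $GL(k,Q)$ are not known in general, but Lemma \ref{kappa} locates
$\kappa_{\ell}(Q)$ closely enough for our purposes. The main change from Section
\ref{COMPLEX} is that only the polynomials in $\cP_{\ell}$ are available. Put
$D=\lfloor \log_q n \rfloor$ and
\[ \Pi_{\ell}(x) = \prod_{1 \leq w \leq x} \kappa_{\ell}(q^w)^{I_{w,\ell}}, \qquad
h(x) = \sum_{1 \leq w \leq x} \frac{a_w}{w \, (q^w-1)_{\ell}}. \]
By Lemmas \ref{count} and \ref{kappa}, both $I_{w,\ell} \log \kappa_{\ell}(q^w)$
and $-I_{w,\ell} \log (1-q^{-w})$ are equal to
\begin{equation} \label{term}
\frac{a_w}{w \, (q^w-1)_{\ell}} + O(q^{-w/2}).
\end{equation}

\begin{lemma} \label{modupper} $f_{\ell}(S) \leq E_{\ell} \, \Pi_{\ell}(D) \,
\big(1+O(1/(D+1))\big)$.
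\end{lemma}

\begin{proof}
A core of rank at most $n$ involves at most $n/(D+1)$ polynomials of weight
greater than $D$. For each of them, $\log \kappa_{\ell}(q^{w(v)}) = O(q^{-D-1}) =
O(1/n)$. The rest of the core has value at most $E_{\ell} \Pi_{\ell}(D)$. Apply
Theorem \ref{upper}.
\end{proof}

\begin{theorem} \label{modorder} There are absolute constants $c_1,c_2>0$ such
that for all $n \geq 120$, all $q$, and all primes $\ell \neq p$,
\[ c_1 \leq \frac{b_{\ell}(S)}{|S|_p} \exp \Big( - \sum_{1 \leq w \leq \log_q n}
\frac{a_w}{w \, (q^w-1)_{\ell}} \Big) \leq c_2. \]
\end{theorem}

\begin{proof}
By (\ref{orders}), $\rho(H)$ lies between positive absolute constants. The upper
bound follows from Lemma \ref{modupper}, equation (\ref{term}), and $E_{\ell}
\leq 2$.

For the lower bound, take $H_0$ of rank $0$. Let $Y$ consist of all $v \in
\cP_{\ell}$ of weight at most $D-3$, each with $k_v=1$ and the trivial character.
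This core has rank at most $2q^{D-3} \leq n/4$. By (\ref{term}) its value is
$\exp(h(D-3)+O(1))=\exp(h(D)+O(1))$. Since $3n/4 \geq 2 \log_2 n+70$ for $n \geq
120$, Theorem \ref{lower} applies with $W=\log_2 n$.
\end{proof}

For fixed $q$ and $\ell$, the growth of $h$ is governed by the mean value of
$1/(q^w-1)_{\ell}$. Define
\[ \alpha(q,\ell) = \left\{ \begin{array}{ll}
\displaystyle 1-\frac{1}{e}+\frac{\ell}{e(\ell+1)(q^e-1)_{\ell}} &
\mbox{if $\ell$ is odd and $e$ is the order of $q$ mod $\ell$,} \\[12pt]
\displaystyle \frac{1}{2(q-1)_2}+\frac{1}{3(q^2-1)_2} & \mbox{if } \ell=2.
\end{array} \right. \]
This is a rational number strictly between $0$ and $1$. For example,
$\alpha(2,3)=5/8$ and $\alpha(3,2)=7/24$.

\begin{lemma} \label{mean} $\sum_{1 \leq w \leq x} 1/(q^w-1)_{\ell} =
\alpha(q,\ell) x+O(1)$.
\end{lemma}

\begin{proof}
Let $e_j$ be the order of $q$ modulo $\ell^j$. Summing a geometric series gives
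\[ \frac{1}{(q^w-1)_{\ell}} = 1-(\ell-1) \sum_{j \geq 1: \ e_j|w} \ell^{-j}. \]
Summing over $w \leq x$ proves the lemma with $1-(\ell-1) \sum_{j \geq 1}
1/(\ell^j e_j)$ in place of $\alpha(q,\ell)$. It remains to evaluate this
constant.

Let $\ell$ be odd and $(q^e-1)_{\ell}=\ell^a$. Then $e_j=e$ for $j \leq a$ and
$e_j=e\ell^{j-a}$ for $j>a$. The constant is
$1-\frac{1}{e}(1-\ell^{-a}+\frac{\ell^{-a}}{\ell+1})$.

Let $\ell=2$, $(q-1)_2=2^a$, and $(q^2-1)_2=2^{a'}$. Then $e_j=1$ for $j \leq a$,
$e_j=2$ for $a<j \leq a'$, and $e_j=2^{j-a'+1}$ for $j>a'$. The constant is
$2^{-a}-\frac{1}{2}(2^{-a}-2^{-a'})-\frac{1}{6}2^{-a'}$. In both cases this
simplifies to $\alpha(q,\ell)$.
\end{proof}

\begin{theorem} \label{modasym} Fix one of the five families, a prime power $q$,
and a prime $\ell \neq p$. There is a constant $C>0$ such that, as $n \rightarrow
\infty$,
\[ b_{\ell}(S) \sim C \, |S|_p \, (\log_q n)^{\alpha}, \]
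where
\[ \alpha = \left\{ \begin{array}{ll}
\alpha(q,\ell) & \mbox{for linear groups,} \\
\alpha(q^2,\ell)/2 & \mbox{for unitary groups,} \\
\alpha(q,\ell)/2 & \mbox{for symplectic and orthogonal groups.}
\end{array} \right. \]
\end{theorem}

\begin{proof}
Lemma \ref{mean} gives $\sum_{w \leq x} a_w/(q^w-1)_{\ell}=\alpha x+O(1)$ in each
family. By partial summation, $h(D)-\alpha \log D$ has a finite limit. The errors
in (\ref{term}) form an absolutely convergent series. So $\Pi_{\ell}(D) \sim
C'D^{\alpha}$ for some $C'>0$. By (\ref{orders}), $\rho(H)$ has a positive limit,
which does not depend on the sign in the even orthogonal family. It thus suffices
to show that $f_{\ell}(S) \sim E_{\ell} \Pi_{\ell}(D)$. The upper bound is Lemma
\ref{modupper}.

For the lower bound, fix an integer $R \geq 2$. There are finitely many $v \in
\cP_{\ell}$ of weight at most $R$. By the definitions of $E_{\ell}$ and
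$\kappa_{\ell}$, some core on this set has value at least $(1-1/R) E_{\ell}
\Pi_{\ell}(R)$. Its rank does not depend on $n$. Enlarge it by adding all $v \in
\cP_{\ell}$ with $R<w(v) \leq D-3$, each with $k_v=1$ and the trivial character.
This adds at most $n/4$ to the rank. By (\ref{term}), the new value is at least
\[ (1-1/R) \, e^{-O(q^{-R/2})} E_{\ell} \, \Pi_{\ell}(D-3). \]
Theorem \ref{lower} applies for large $n$, and $\Pi_{\ell}(D-3) \sim
\Pi_{\ell}(D)$. Hence
\[ \liminf_{n \rightarrow \infty} \frac{f_{\ell}(S)}{E_{\ell} \, \Pi_{\ell}(D)}
\geq (1-1/R) \, e^{-O(q^{-R/2})}. \]
Now let $R \rightarrow \infty$.
\end{proof}

Comparing exponents with Theorem \ref{closed} shows that, for fixed $q$ and
$\ell$, neither of the bounds $c|S|_p \leq b_{\ell}(S) \leq b(S)$ has the right
order.

\begin{cor} For fixed $q$ and any fixed prime $\ell \neq p$, as $n \rightarrow
\infty$,
\[ \frac{b_{\ell}(S)}{|S|_p} \rightarrow \infty \qquad \mbox{and} \qquad
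\frac{b_{\ell}(S)}{b(S)} \rightarrow 0. \]
\end{cor}

All upper bounds in this paper were proved for $H$, and all lower bounds for $S$.
So Theorems \ref{uniform}, \ref{closed}, \ref{modorder}, and \ref{modasym} hold
without change for any group between $H'$ and $H$, such as $GL(n,q)$, $SU(n,q)$,
or $Sp(2n,q)$.

\section{Suggestions for Future Research} \label{FUTURE}

\begin{enumerate}

\item Evaluate the constant $C$ of Theorem \ref{modasym}. For linear and unitary
groups this amounts to finding the numbers $\kappa_{\ell}(Q)$. Is the supremum
defining $\kappa_{\ell}(Q)$ attained when $\ell>0$?

\item Find the true order of the error in Theorem \ref{uniform}. The upper bound
in the proof has error $O(1/n)$, but the multiplicities $k_v$ use up rank of
order $\sqrt{n}$. This suggests a negative second term of order $n^{-1/2}$ for
fixed $q$.

\item Carry out the same analysis for the spin groups. Their duals contain
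similitudes with non-square multiplier, so other involutions on polynomials will
appear.

\end{enumerate}

\end{document}
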